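\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,esint}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\data}{\operatorname{data}}
\newcommand{\vk}{\varkappa}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title[The optimal gap bound for parabolic double phase systems]{The optimal gap bound for gradient higher integrability in degenerate parabolic double phase systems with coefficients measurable in time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove local higher integrability of the gradient for finite energy solutions $u\in L^\infty(0,T;L^s)$, $s\ge2$, of degenerate parabolic systems with growth $G(|Du|)+a(x,t)H(|Du|)$, where $a$ is merely measurable in time. For $G(\vk)=\vk^p$, $H(\vk)=\vk^q$ and $a$ of class $C^{0,\alpha}$ in space, the condition is
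\[
q<\min\Big\{p+\alpha,\ \max\Big\{s,\,p+\frac{sp}{n}\Big\}+\frac{s\alpha}{n-1}\Big\},
\]
in place of the known bound $q\le p+s\alpha/(n+s)$. This threshold is exact for all $n\ge2$, $p\ge2$, $s\ge2$ and $\alpha\in(0,1]$: for every larger $q$, higher integrability fails for the scalar model equation. The proof controls the flux of energy at large values of $|u|$ by means of a nonlocal functional. The main counterexample is a travelling wave made of branched layers.
\end{abstract}
\maketitle

\section{Introduction and main results}

This paper concerns the parabolic systems
\begin{equation}\label{eq}
u_t-\dv\mathcal A(z,Du)=0\qquad\text{in }\Omega_T=\Omega\times(0,T),
\end{equation}
where $\Omega\subset\R^n$ is open and bounded, $n\ge2$, $z=(x,t)$, and $u$ takes values in $\R^N$. The Carath\'eodory field $\mathcal A$ satisfies, with constants $0<\nu\le1\le L$,
\begin{equation}\label{growth}
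\mathcal A(z,\xi)\cdot\xi\ge\nu\Psi(z,|\xi|),\qquad|\mathcal A(z,\xi)||\xi|\le L\Psi(z,|\xi|),
\end{equation}
where $\Psi(z,\vk)=G(\vk)+a(z)H(\vk)$. The choice $G(\vk)=\vk^p$, $H(\vk)=\vk^q$ with $2\le p<q$ includes the model
\begin{equation}\label{model}
u_t-\dv\big(|Du|^{p-2}Du+a(z)|Du|^{q-2}Du\big)=0.
\end{equation}
We ask how far apart the two phases may be if $\Psi(\cdot,|Du|)$ is to belong to $L^{1+\ve}_{\rm loc}$.

For the elliptic problem with $a\in C^{0,\alpha}$, bounded minimizers are regular when $q\le p+\alpha$ \cite{BCM}. Balci, Diening and Surnachev \cite{BDS} showed that higher integrability can fail when $q>p+\alpha\max\{1,\frac{p-1}{n-1}\}$.

For \eqref{model} with $a\in C^{\alpha,\alpha/2}$, higher integrability was proved for $q\le p+\frac{2\alpha}{n+2}$ by Kim, Kinnunen and Moring \cite{KKM}. See \cite{KKS} for finite energy solutions and \cite{HO} for generalized Orlicz growth. Bounded solutions allow $q\le p+\alpha$ \cite{KO,CGK}, and solutions that are assumed to be H\"older continuous allow more \cite{SS,Oh1}. Coefficients depending on time alone are studied in \cite{Oh2}. For $u\in L^\infty(0,T;L^s)$, Kim and Oh \cite{KO} obtained the bound $q\le p+\frac{s\alpha}{n+s}$. The work closest to ours is that of Kim, Oh and Sen \cite{KOS}, who extended this bound to Young functions in the form
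\begin{equation}\label{KOS}
\sup_{0<\rho\le1}\omega(\rho)\frac{H(\rho^{-1-n/s})}{G(\rho^{-1-n/s})}<\infty .
\end{equation}
There $\omega$ is a modulus of continuity of $a$ in space and time, and $Du$ is assumed to be integrable to the upper growth exponent of $H$.

We weaken \eqref{KOS}, remove the continuity in time and the extra integrability of $Du$, and show that the resulting threshold is exact in the power case.

Our assumptions are as follows. The functions $G$ and $H$ are Young functions with $G(1)=H(1)=1$, and for some $\sigma\ge2$,
\begin{equation}\label{GH}
\frac{G(\vk)}{\vk^2},\ \frac{H(\vk)}{G(\vk)}\ \text{ are non-decreasing},\qquad
\frac{G(\vk)}{\vk^\sigma},\ \frac{H(\vk)}{\vk^\sigma}\ \text{ are non-increasing}.
\end{equation}
All pairs admitted in \cite{KOS} have these properties. The coefficient $a$ is measurable, and for a non-decreasing function $\omega\ge0$,
\begin{equation}\label{coef}
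0\le a\le L,\qquad a(x,t)\le L\big(a(y,t)+\omega(|x-y|)\big)\quad\text{for all }x,y,t.
\end{equation}
This one-sided form of the condition comes from \cite{BCDM}. We use two balance conditions, with a constant $\varpi>0$:
\begin{align}
\omega(\rho)H(\rho^{-1-\delta})&\le\varpi\,G(\rho^{-1-\delta})&&\text{for }0<\rho\le1,\label{B1}\\
\omega\big(M^{-\frac{s}{n-1}}\big)H(M)&\le\varpi\,M^{-\delta}\mu(M)&&\text{for }M\ge1,\label{B2}
\end{align}
where $\mu(M)=M^s+G(M^{1+s/n})$.

\begin{definition}
A weak solution to \eqref{eq} is a map
\[
u\in L^\infty(0,T;L^2(\Omega,\R^N))\cap L^1(0,T;W^{1,1}(\Omega,\R^N))
\]
with $\Psi(\cdot,|Du|)\in L^1(\Omega_T)$ that satisfies \eqref{eq} in the sense of distributions.
\end{definition}

Put $\data=(n,N,\nu,L,\sigma,\varpi,\delta)$. For concentric cylinders we write $Q_r=B_r\times I_r$, where $I_r$ has length $2r^2$.

\begin{theorem}\label{main}
Assume \eqref{growth}, \eqref{GH} and \eqref{coef}, and let $u$ be a weak solution to \eqref{eq}. Suppose that either
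\begin{enumerate}
\item[(a)] $u\in L^\infty(0,T;L^s(\Omega,\R^N))$ with $2\le s<\infty$, and \eqref{B1}, \eqref{B2} hold for some $\delta\in(0,1]$; or
\item[(b)] $u$ is bounded and \eqref{B1} holds with $\delta=0$.
\end{enumerate}
Then there is $\ve>0$ such that, for every $Q_{2r}\Subset\Omega_T$,
\begin{equation}\label{est}
\iint_{Q_r}\Psi(z,|Du|)^{1+\ve}\,dz\le c\Big(1+\iint_{Q_{2r}}\Psi(z,|Du|)\,dz\Big).
\end{equation}
In case {\rm(a)}, $\ve=\ve(\data)$ and $c=c(\data,s,r,\|u\|_{L^\infty(L^s)})$. In case {\rm(b)}, $\ve=\ve(\data,\|u\|_\infty)$ and $c=c(\data,r,\|u\|_\infty)$.
\end{theorem}

Condition \eqref{KOS} implies \eqref{B1} and \eqref{B2} with $\delta=\min\{1,n/s,2s/n\}$. For \eqref{B1} this follows from the monotonicity of $H/G$. For \eqref{B2}, take $\rho=M^{-s/n}$ in \eqref{KOS} to get
\[
\omega(M^{-s/n})H(M)\le cG(M)\le cM^{-2s/n}\mu(M).
\]

In the power case the range is governed by the exponents
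\[
p_s=\max\Big\{s,\ p+\frac{sp}{n}\Big\},\qquad q_s=p_s+\frac{s\alpha}{n-1}.
\]

\begin{theorem}\label{sharp}
Let $n\ge2$, $2\le p<q$, $2\le s<\infty$, $0<\alpha\le1$ and $\Psi(z,\vk)=\vk^p+a(z)\vk^q$. Consider bounded measurable coefficients $a\ge0$ with $\sup_t[a(\cdot,t)]_{C^{0,\alpha}}<\infty$.
\begin{enumerate}
\item[(i)] If $q<\min\{p+\alpha,q_s\}$, then \eqref{est} holds for every weak solution $u\in L^\infty(0,T;L^s)$ of \eqref{eq}--\eqref{growth}.
\item[(ii)] If $q>q_s$, or if $q=q_s$ and $s>2$, then there are a cylinder $\Omega_T$, such a coefficient, and a scalar weak solution $u\in L^\infty(0,T;L^s)$ of \eqref{model} with $\Psi(\cdot,|Du|)\notin L^{1+\ve}_{\rm loc}(\Omega_T)$ for every $\ve>0$.
\item[(iii)] If $q>p+\alpha$, the same failure occurs for a bounded scalar solution.
\end{enumerate}
\end{theorem}

The range in (i) is strictly larger than $q\le p+\frac{s\alpha}{n+s}$ for every choice of the parameters. For example, let $p=s=2$ and $\alpha=1$. The earlier condition is $q-2\le\frac2{n+2}$, and ours is $q-2<\min\{1,\frac4n+\frac2{n-1}\}$. For bounded solutions, Theorems \ref{main}(b) and \ref{sharp}(iii) show that $q\le p+\alpha$ is necessary and sufficient.

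\begin{remark}
Two endpoints are not decided here: $q=p+\alpha$ for unbounded solutions, and $q=q_s$ for $s=2$. The coefficients in (ii) and (iii) are discontinuous in time, so optimality is asserted for the class in Theorem \ref{sharp}, not for its subclass $C^{\alpha,\alpha/2}$. Unlike the estimate in \cite{KOS}, \eqref{est} is not scale invariant. On the other hand, in case (a) the exponent $\ve$ does not depend on the solution.
\end{remark}

The main step is to show that the energy on $\{|u|>M\}$ decays like a power of $M$. For this we must bound the flux of energy into a cylinder, although $\Psi(z,|u|)$ is not known to be integrable. In stationary problems one gains the dimension $n-1$ by adapting a radial cut-off function to the solution \cite{BS,HS}. Here such a cut-off would depend on time in an uncontrolled way. We test the equation instead with the gradient of a Moreau envelope \cite{Mor}, so that the time derivative integrates exactly. The envelope contains a pair interaction, as in convex clustering \cite{HJBV}, which makes the minimizer constant on small sets where $u$ is nearly constant. It is then enough to control the oscillation of $a$ at the scale $M^{-s/(n-1)}$.

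Section \ref{s2} contains preliminaries and a chain rule. The decay estimate is proved in Section \ref{s3}. Section \ref{s4} adapts the stopping time argument of Kinnunen and Lewis \cite{KL} to a truncation of $u$. The two theorems are proved in Sections \ref{s5} and \ref{s6}.

\section{Preliminaries}\label{s2}

In Sections \ref{s2}--\ref{s5} the hypotheses of Theorem \ref{main} are in force. We fix $Q_{2r}\Subset\Omega_T$ and write
\[
F=\mathcal A(z,Du),\qquad e=\Psi(z,|Du|),\qquad\mathcal E=1+\iint_{Q_{2r}}e .
\]
We fix a smooth non-decreasing function $\chi$ with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. The standard mollification of $f$ in the space variable is denoted by $f^h$.

\subsection{Young functions}
By \eqref{GH}, the quotient $\Psi(z,\gamma\vk)/\Psi(z,\vk)$ lies between $\gamma^2$ and $\gamma^\sigma$. Considering $\vk\le|Du|$ and $\vk>|Du|$ separately, we get
\begin{equation}\label{young}
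|F|\vk\le L\big(e+\Psi(z,\vk)\big)\qquad\text{for }\vk\ge0 .
\end{equation}
For a ball or cube $B$ of diameter $\rho\le1$, put $\Psi_B(t,\vk)=G(\vk)+H(\vk)\operatorname{ess\,inf}_Ba(\cdot,t)$. For $x\in B$ and $K\ge1$, conditions \eqref{coef} and \eqref{B1} give
\begin{align}
\Psi(x,t,\vk)&\le L\Psi_B(t,\vk)+L\omega(\rho)H(\vk),\label{freeze}\\
\Psi(x,t,\vk)&\le c(K)\Psi_B(t,\vk)\qquad\text{if }\vk\le K\rho^{-1-\delta}.\label{comp}
\end{align}
By Jensen's inequality it follows that, whenever $|f^h(x,t)|\le K/h$,
\begin{equation}\label{moll}
\Psi(y,t,|f^h(x,t)|)\le c(K)[\Psi(\cdot,|f|)]^h(x,t)\qquad\text{for }y\in B_h(x).
\end{equation}
We also use the Sobolev--Poincar\'e inequality
\begin{equation}\label{SP}
\Big(\fint_B\Psi_B\Big(t,\frac{|f-f_B|}{\rho}\Big)^{\frac n{n-1}}dx\Big)^{\frac{n-1}n}\le c(n,N,\sigma)\fint_B\Psi_B(t,|Df|)\,dx .
\end{equation}
With exponent $1$ on the left, it follows from the Riesz potential bound for $|f-f_B|$ and Jensen's inequality. The $W^{1,1}$ Sobolev inequality for $\Psi_B(t,|f-f_B|/\rho)$ then gives \eqref{SP}. The mean $f_B$ may be replaced by a mean with a bounded weight.

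\subsection{Energy lemmas}
As in \cite{BGS}, we mollify in space only. Since $u$ may be unbounded, we also cut off the set where $|Du^h|$ is too large for \eqref{moll}.

\begin{lemma}\label{chain}
If $\Theta\in C^2(\R^N)$ is constant outside a bounded set, then
\[
\partial_t\Theta(u)=\dv\big(\Theta'(u)F\big)-F\cdot D[\Theta'(u)]\qquad\text{in }\mathcal D'(\Omega_T).
\]
\end{lemma}

\begin{proof}
We work near the support of a test function $\varphi$. Since $\partial_tu^h=\dv F^h$, the identity holds for $u^h$ and $F^h$. We test it with $\varphi\chi_h$, where
\[
m_h(x,t)=h\sup_{B_{2h}(x)}|Du^h(\cdot,t)|,\qquad\chi_h=\big(1-\chi(m_h)\big)^h .
\]
The function $m_h$ is absolutely continuous in $t$, and the equation for $u^h$ gives
\[
|D\chi_h|\le\frac ch,\qquad|\partial_t\chi_h|\le\frac ch\fint_{B_{4h}(x)}|F| .
\]
Let $Z_h$ be the set of points with $h\sup_{B_{3h}(x)}|Du^h|\ge1$. Outside $Z_h$ we have $\chi_h=1$, and both derivatives vanish a.e. On $Z_h$ we have $\fint_{B_{4h}(x)}|Du|\ge1/(ch)$, so $|Z_h|\to0$.

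Put $\bar e_h(x,t)=\fint_{B_{4h}(x)}e$, which is an equi-integrable family. For $(x,t)\in Z_h$, Jensen's inequality and \eqref{comp} give $\Psi(\cdot,t,1/h)\le c\bar e_h(x,t)$ on $B_{4h}(x)$. By \eqref{young},
\[
|\partial_t\chi_h|+|F^h||D\chi_h|\le c\,\bar e_h1_{Z_h}\to0\quad\text{in }L^1 .
\]
Where $\chi_h\ne0$ we have $|Du^h|\le2/h$. Hence \eqref{young} and \eqref{moll} give $\chi_h|F^h||Du^h|\le c\bar e_h$. All remaining terms therefore converge by Vitali's theorem.
\end{proof}

In the next lemma and in Section \ref{s3} we assume (a). Constants, and the meaning of ``large $M$'', may there depend on $\data$, $s$, $r$ and $\|u\|_{L^\infty(L^s)}$.

\begin{lemma}\label{meas}
For large $M$ we have $|Q_{2r}\cap\{|u|>M\}|\le c\,\mathcal E/\mu(M)$.
\end{lemma}

\begin{proof}
On almost every time slice, $|\{|u|>M/2\}|\le cM^{-s}$. This gives the bound $cM^{-s}$. Next let $\rho=CM^{-s/n}$ and
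\[
f=G\big(\rho^{-1}\min\{(|u|-M/2)_+,M/2\}\big).
\]
For large $M$, the function $f(\cdot,t)$ vanishes on half of $B_{2r}$. By the H\"older and Sobolev inequalities,
\[
\int_{B_{2r}}f\le cM^{-s/n}\int_{B_{2r}}|Df|\le\frac{c\sigma}{C}\int_{B_{2r}}\big(f+G(|Du|)\big).
\]
Take $C=2c\sigma$, absorb, and integrate in time. Since $f\ge c^{-1}G(M^{1+s/n})$ where $|u|>M$, the lemma follows.
\end{proof}

\section{Energy on the superlevel sets of the solution}\label{s3}

\subsection{An auxiliary functional}
Let $B$ be a ball, $0<V\le|B|$, $\Lambda\ge1$ and $\mathcal R=[-\Lambda,\Lambda]\times[0,4]$. For $\xi,\xi'\in\mathcal R$ put
\[
\ell(\xi,\xi')=\Big(\frac{|\xi_1-\xi_1'|}{2\Lambda}+\xi_2+\xi_2'-5\Big)_+,\qquad
\Phi(\xi,\xi')=\max\{\xi_2,\xi_2'\}+\ell(\xi,\xi')^2 .
\]
The kernel $\Phi$ is symmetric, jointly convex, non-decreasing in $\xi_2$ and $13$-Lipschitz in $\xi$. Moreover, $\ell=0$ if $\xi_2=0$. For $v\in L^2(B,\mathcal R)$ and $w\in L^2(B,\R^2)$ define
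\begin{align*}
\mathcal G(v)&=\frac1{60V}\sup_{E\subset B,\ |E|=V}\int_E\int_E\Phi(v(x),v(y))\,dx\,dy,\\
\mathcal N(w)&=\min_{v\in L^2(B,\mathcal R)}\Big\{\frac12\|w-v\|_2^2+\mathcal G(v)\Big\}-\frac12\|w_2\|_2^2 .
\end{align*}
The functional $\mathcal G$ is convex and continuous on a closed convex set. By the basic properties of the Moreau envelope \cite{Mor}, the minimizer $v$ is unique and is a $1$-Lipschitz function of $w$ in $L^2$, and $\mathcal N$ is of class $C^1$ with gradient
\[
S[w]=(w_1-v_1,\,-v_2).
\]
We call $w$ \emph{admissible} if $|w_1|\le\Lambda$, $w_2\le4$ and $\int_B(w_2+1)_+\le V/2$.

\begin{lemma}\label{cluster}
There is an absolute constant $C_0$ such that the following holds, up to null sets, for every admissible $w$ and its minimizer $v$.
\begin{enumerate}
\item[(1)] $|\mathcal N(w)|\le C_0V$, $|S[w]|\le5$, and $S[w]=0$ where $w_2\le0$.
\item[(2)] $|v(x)-v(y)|\le|w(x)-w(y)|$, and
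\[
|v_1(x)-v_1(y)|\le|w_1(x)-w_1(y)|+|v_2(x)-v_2(y)| .
\]
\item[(3)] Let $A\subset\{w_2>-1/2\}$ satisfy $\operatorname{diam}w(A)\le d$ and $|A|\ge C_0\Lambda Vd$, where $d>0$. Then $v_2$ is constant on $A$. If $w_2\ge7/2$ on $A$, then $v_1$ is also constant on $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $E\supset\{w_2>-1/2\}$ with $|E|=V$. Replacing $v_2$ by $\min\{v_2,(w_2)_+\}$ increases neither term in the minimum. Thus $v_2=0$ outside $E$.

For every competitor $v$ with $v_2=0$ outside $E$, the supremum in $\mathcal G(v)$ is attained at $E$. Indeed, the term $\ell^2$ vanishes outside $E\times E$, and for $|E'|=V$,
\[
\int_{E'}\int_{E'}\max\{v_2(x),v_2(y)\}=\int_0^4\Big[V^2-\big(V-|E'\cap\{v_2>k\}|\big)^2\Big]dk .
\]
So, among these competitors, $v$ minimizes
\begin{equation}\label{restricted}
\frac12\|w-v\|_2^2+\frac1{60V}\int_E\int_E\Phi(v(x),v(y)).
\end{equation}

Put $P(\xi)=\frac1{30V}\int_E\Phi(\xi,v(y))\,dy$. Replace $v$ by a constant on a small subset of $E$. The self-interaction of that subset is quadratic in its measure, so for a.e.\ $x\in E$,
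\begin{equation}\label{prox}
v(x)\quad\text{minimizes}\quad\tfrac12|w(x)-\xi|^2+P(\xi)\quad\text{over }\xi\in\mathcal R .
\end{equation}
The function $P$ is convex, $\frac12$-Lipschitz, non-decreasing in $\xi_2$, and constant on $\{\xi_2=0\}$. If $w_2(x)\le0$, the minimizer in \eqref{prox} is therefore $(w_1(x),0)$. In particular \eqref{prox} also holds outside $E$. If $w_2(x)\ge0$, then $|v(x)-w(x)|\le1/2$. These facts prove (1).

The first inequality in (2) is the contraction property of the minimizer in \eqref{prox}. For the second, note that $v_1(x)$ minimizes the $1$-strongly convex function $\frac12(w_1(x)-\xi_1)^2+P(\xi_1,v_2(x))$. Since $\partial_{\xi_1}\Phi=\Lambda^{-1}\ell\operatorname{sgn}(\xi_1-\xi_1')$, the difference $P(\cdot,\xi_2)-P(\cdot,\tilde\xi_2)$ is $|\xi_2-\tilde\xi_2|$-Lipschitz. This gives the inequality.

To prove (3), let $i=2$, or let $i=1$ and $w_2\ge7/2$ on $A$. Let $\bar v_i$ be the mean of $v_i$ on $A$, and put $g=(v_i-\bar v_i)1_A$. We replace $v_i$ by $v_i-\tau g$ in \eqref{restricted} and take the right derivative at $\tau=0$. By (2) and $\int g=0$, the quadratic term contributes $\int(w_i-v_i)g\le2d\|g\|_1$. The derivative of $\Phi(v(x),v(y))$ is
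\[
\alpha_i(x,y)\Delta(x,y)-\beta_i(x,y)\big(g(x)+g(y)\big).
\]
Here $\Delta$ is the right derivative of $|v_i(x)-v_i(y)-\tau(g(x)-g(y))|$, and, with $\ell=\ell(v(x),v(y))$,
\[
\alpha_1=\ell/\Lambda,\qquad\beta_1=0,\qquad\alpha_2=\tfrac12,\qquad\beta_2=\tfrac12+2\ell .
\]
For fixed $y$, these coefficients oscillate by at most $cd$ as $x$ ranges over $A$. Hence the $\beta_i$-term has integral at most $cdV\|g\|_1$.

For $x\in A$ and $y\in E\setminus A$ we have $|\Delta|\le|g(x)|$. By convexity we also have $\Delta\le|\bar v_i-v_i(y)|-|v_i(x)-v_i(y)|$, so $\int_A\Delta\,dx\le0$ by Jensen's inequality. As $\alpha_i\ge0$, it follows that $\int_A\alpha_i\Delta\,dx\le cd\|g\|_1$.

On $A\times A$ we have $\Delta=-|g(x)-g(y)|$ and $\alpha_i\ge1/(2\Lambda)$. For $i=1$ this uses $v_2\ge3$ on $A$. Since $\int_A\int_A|g(x)-g(y)|\ge|A|\|g\|_1$, minimality yields
\[
0\le\Big(cd-\frac{|A|}{120\Lambda V}\Big)\|g\|_1 .
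\]
Thus $g=0$ if $C_0$ is large enough.
\end{proof}

\subsection{The flux estimate}
Choose cut-off functions $\eta,\tilde\eta\in C_0^\infty(B_{2r})$ and $\zeta\in C_0^\infty(I_{2r})$ with values in $[0,1]$, such that $\zeta\eta=1$ on $Q_{3r/2}$ and $\tilde\eta=1$ on $\operatorname{supp}\eta$. Define $\phi$ by $\phi(0)=0$ and $\phi'(\vk)=\vk(\chi(\vk)-\chi(\vk/2))$. Then $0\le\phi\le8$, $\phi=0$ on $[0,1]$, and $\phi$ is constant on $[4,\infty)$. The flux of $\phi(|u|/M)$ in Lemma \ref{chain} is
\[
J_1=M^{-2}\Big(\chi\Big(\frac{|u|}M\Big)-\chi\Big(\frac{|u|}{2M}\Big)\Big)u\cdot F .
\]

\begin{lemma}\label{flux}
Let $\ve_1=\min\{\frac{\delta}{2\sigma+\delta},\frac1{n+1}\}$. For large $M$,
\[
M^2\Big|\iint\zeta J_1\cdot D\eta\,dz\Big|\le cM^{-\ve_1}\mathcal E .
\]
\end{lemma}

\begin{proof}
Take $B=B_{2r}$, $\Lambda=M^{\ve_1}$, $V=C_1M^{-s}$ and
\[
w_1=\phi(|u|/M)+\tfrac\Lambda2\eta,\qquad w_2=5\chi(2|u|/M)+5\tilde\eta-6 .
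\]
We have $w_2\le-1$ where $|u|\le M/2$ or $\tilde\eta=0$. So, for a suitable $C_1$ and large $M$, the map $w(\cdot,t)$ is admissible for a.e.\ $t$. Note also that
\begin{equation}\label{top}
w_2=4\quad\text{wherever both }J_1\ne0\text{ and }D\eta\ne0 .
\end{equation}
By Lemma \ref{chain}, $w_t=\dv J+f$ with $J=(J_1,J_2)$, where
\[
|J|\le\frac cM|F|1_{\{|u|>M/2\}},\qquad|f|\le\frac{c\,e}{M^2},\qquad|Dw|\le c\Big(\frac{|Du|}M+\Lambda\Big).
\]

\emph{Step 1: testing with $S[w]$.} We claim that
\begin{equation}\label{identity}
-\int\zeta'\mathcal N(w(\cdot,t))\,dt=\iint\zeta\big(f\cdot S[w]-J\cdot DS[w]\big)\,dz .
\end{equation}
For small $h$ the maps $w^h(\cdot,t)$ are admissible, and $S[w^h]$ is supported in a fixed compact subset of $B$. The map $t\mapsto w^h(\cdot,t)$ is absolutely continuous in $L^2(B)$. Thus \eqref{identity} holds with $w^h$ on the left and $S_h=(S[w^h])^h$ on the right.

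The functions $S_h$ are uniformly bounded and converge to $S[w]$ in $L^2$. By Lemma \ref{cluster}(2), $|DS[w^h]|\le2|Dw^h|\le c_M/h$. Applying \eqref{moll} twice, we obtain
\[
\Psi(z,|DS_h|)\le c_M\big[[\Psi(\cdot,|Dw|)]^h\big]^h .
\]
The right side is equi-integrable. Hence $DS_h\rightharpoonup DS[w]$ in $L^2$, and by \eqref{young} the integrals $\iint_{\{|F|>k\}}|J||DS_h|$ tend to zero as $k\to\infty$, uniformly in $h$. This proves \eqref{identity}.

Let $v(\cdot,t)$ be the minimizer for $w(\cdot,t)$. Then
\[
J\cdot DS[w]=\tfrac\Lambda2J_1\cdot D\eta+J_1\cdot D[\phi(|u|/M)]-J\cdot Dv .
\]
Since $M^2V\le c$, identity \eqref{identity} and Lemma \ref{cluster}(1) give
\begin{equation}\label{reduce}
\frac\Lambda2M^2\Big|\iint\zeta J_1\cdot D\eta\Big|\le c\,\mathcal E+M^2\iint_{Q_{2r}}|J\cdot Dv| .
\end{equation}
It remains to bound the last term by $c\,\mathcal E$.

\emph{Step 2: good points.} Fix $t$, and cover $\operatorname{supp}\tilde\eta$ by the cubes $C$ of a grid of side $\rho$ that meet it. Put
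\[
A_C=\{x\in C:|u(x,t)-u_C(t)|\le\Lambda M\rho\}.
\]
Then $\operatorname{diam}w(A_C)\le d:=C_2\Lambda\rho$ for a constant $C_2$. We choose
\[
\rho^{n-1}=2C_0C_2\Lambda^2V,\qquad\text{so that}\qquad|C|/2=C_0\Lambda Vd .
\]
Since $d^{n-1}\le c\Lambda^{n+1}M^{-s}\le c/M$, for large $M$ we have $d\le1/2$ and all the cubes lie in $B$. Call a point \emph{good} if it lies in none of the cubes, or if it lies in a set $A_C$ with $|A_C|\ge|C|/2$.

We have $Dv_2=0$ at almost every good point $x$. If $w_2(x)\le0$, this follows from Lemma \ref{cluster}(1). Otherwise $x$ lies in a set $A_C$ on which $w_2>-1/2$, and Lemma \ref{cluster}(3) applies. By Lemma \ref{cluster}(2) we then have $|Dv_1|\le|Dw_1|$ at almost every good point. If moreover $J_1(x)\ne0$ and $D\eta(x)\ne0$, then $w_2\ge7/2$ on $A_C$ by \eqref{top}, and so $Dv_1=0$ a.e.\ on $A_C$. Therefore
\[
M^2|J\cdot Dv|\le c|F||Du|\le ce\qquad\text{at almost every good point.}
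\]

\emph{Step 3: the remaining points.} Denote their set by $Z$. From $|Dv|\le|Dw|$ and \eqref{young},
\[
M^2|J\cdot Dv|\le c\big(e+\Psi(z,\Lambda M)\big)1_{\{|u|>M/2\}} .
\]
In every cube $|Z\cap C|\le2|C\setminus A_C|$. Chebyshev's inequality and \eqref{SP} therefore give $\Psi_C(t,\Lambda M)|Z\cap C|\le c\int_Ce$. Now use \eqref{freeze}, sum over the cubes, and integrate in time. Together with Step 2 and Lemma \ref{meas}, this yields
\[
M^2\iint_{Q_{2r}}|J\cdot Dv|\le c\,\mathcal E+c\,\omega(\sqrt n\rho)H(\Lambda M)\frac{\mathcal E}{\mu(M)} .
\]
Let $M'=(\sqrt n\rho)^{-(n-1)/s}$. For large $M$ we have $1\le M/(c\Lambda)\le M'\le M$. Condition \eqref{B2} at $M'$ gives
\[
\omega(\sqrt n\rho)H(\Lambda M)\le c\Lambda^{2\sigma+\delta}M^{-\delta}\mu(M)\le c\mu(M).
\]
By \eqref{reduce}, the proof is complete.
\end{proof}

The decay estimate now follows by hole filling in the range of $u$.

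\begin{lemma}\label{tail}
There is $\ve_2=\ve_2(\data)>0$ such that
\[
\iint_{Q_{3r/2}\cap\{|u|>M\}}e\,dz\le cM^{-\ve_2}\mathcal E\qquad\text{for all }M\ge1 .
\]
\end{lemma}

\begin{proof}
Put
\[
Y(M)=\iint_{\{|u|>M\}}\zeta\eta\,e,\qquad I(M)=\iint\zeta\eta\,F\cdot D\big[\chi(|u|/M)u\big].
\]
We have $|I(M)|\le cY(M)\to0$ as $M\to\infty$. Testing the equation for $\phi(|u|/M)$ with $\zeta\eta$, we find
\[
I(M)-I(2M)=M^2\iint\zeta'\eta\,\phi(|u|/M)-M^2\iint\zeta J_1\cdot D\eta .
\]
Since $M^2/\mu(M)\le M^{-\ve_1}$, Lemmas \ref{meas} and \ref{flux} bound the right side by $cM^{-\ve_1}\mathcal E$. Summing over dyadic levels gives $I(M)\le cM^{-\ve_1}\mathcal E$ for large $M$. On the other hand, \eqref{growth} gives
\[
I(M)\ge\nu Y(2M)-c_0\big(Y(M)-Y(2M)\big),\qquad c_0=c_0(L).
\]
Hence $Y(2M)\le\frac{c_0}{c_0+\nu}Y(M)+cM^{-\ve_1}\mathcal E$ for large $M$, and iteration proves the claim.
\end{proof}

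\section{Stopping time argument}\label{s4}

Let $M_1=1$ in case (a) and $M_1=1+\|u\|_\infty$ in case (b). In this section constants depend only on $\data$ and $M_1$. Given $\lambda$, define $\rho=\rho(\lambda)$ and $M=M(\lambda)$ by
\begin{equation}\label{param}
M=\lambda\rho=M_1\rho^{-\delta}.
\end{equation}
We take $\lambda$ so large that $8\rho\le1$. For a point $(x_0,t_0)$ put
\[
b(t)=\frac{\Psi_{B_{4\rho}(x_0)}(t,\lambda)}{\lambda^2}\ge1,\qquad\tau(t)=\frac1{\rho^2}\int_{t_0}^tb,
\]
with $b=1$ outside $(0,T)$. The intrinsic cylinders are
\[
\mathcal Q_\varrho=B_{\varrho\rho}(x_0)\times\{t:|\tau(t)|<\varrho^2\}.
\]
No continuity of $a$ in time is needed to define them.

\begin{lemma}\label{level}
There are $K>1$ and $c$ such that, if $\mathcal Q_4\Subset\Omega_T$, then
\[
\iint_{\mathcal Q_1\cap\{|Du|>K\lambda\}}e\le c\iint_{\mathcal Q_4\cap\{\lambda/K<|Du|\le K\lambda\}}e+c\iint_{\mathcal Q_4\cap\{|u|>M\}}e .
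\]
\end{lemma}

\begin{proof}
\emph{Step 1: scaling.} We pass to the variables $((x-x_0)/\rho,\tau)$, which is a bi-Lipschitz change. We replace $u$, $F$ and $\Psi(z,\vk)$ by $u/M$, $F/(b\lambda)$ and $\Psi(z,\lambda\vk)/(b\lambda^2)$, and keep the notation. Then \eqref{growth}, \eqref{young} and Lemma \ref{chain} are preserved, and the measure $e\,dz$ is multiplied by a constant. So we have to prove the lemma with $\lambda=M=1$ and $\mathcal Q_\varrho=Q_\varrho$. By \eqref{comp} and \eqref{param}, we now have $1\le\Psi(\cdot,1)\le c$ a.e.\ on $Q_4$, and
\begin{equation}\label{comp2}
\Psi(x,t,\vk)\le c\Psi_B(t,\vk)\qquad\text{for }x\in B,\ \vk\le16/\varrho,
\end{equation}
for every ball $B\subset B_4$ of radius $\varrho$.

\emph{Step 2: a Caccioppoli inequality.} Put $U=(1-\chi(|u|))u$ and $g=e1_{\{|u|>1\}}$. Let $Q_{2\varrho}(z')\subset Q_4$, $|\xi|\le2$ and $Y=|U-\xi|/\varrho$. We apply Lemma \ref{chain} to $\Theta(u)=\frac12|U-\xi|^2$, for which
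\[
|\Theta'(u)|\le c|U-\xi|,\qquad F\cdot D[\Theta'(u)]\ge\nu e-cg .
\]
Test with $\varphi^\sigma$, where $\varphi$ is a cut-off function between $Q_\varrho(z')$ and $Q_{2\varrho}(z')$. For $0<\gamma<1$, inequality \eqref{young} with $\vk=Y/(\gamma\varphi)$ gives
\[
|F|Y\varphi^{\sigma-1}\le L\gamma\varphi^\sigma e+L\gamma^{1-\sigma}\Psi(z,Y).
\]
After absorption we obtain, for cylinders centered at $z'$,
\begin{equation}\label{cacc}
\operatorname*{ess\,sup}_{I_\varrho}\fint_{B_\varrho}Y^2+\fint_{Q_\varrho}e\le c\fint_{Q_{2\varrho}}\big(\Psi(z,Y)+Y^2+g\big).
\end{equation}
In particular $\iint_{Q_2}e\le c_1+c_1\iint_{Q_4}g$. If $\iint_{Q_4}g\ge1$, the lemma follows. We may thus assume that $\iint_{Q_2}e\le2c_1$.

\emph{Step 3: stopping cylinders.} Let $\Gamma=1+2c_1/|Q_{1/20}|$ and $K^2>\Gamma$. At almost every $z'\in Q_1$ with $|Du(z')|>K$, the means of $e$ over small cylinders exceed $\Gamma$. Hence there is $\varrho<1/20$ such that
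\begin{equation}\label{stop}
\fint_{Q_\varrho(z')}e=\Gamma,\qquad\fint_{Q_{\varrho'}(z')}e\le\Gamma\quad\text{for }\varrho\le\varrho'\le1 .
\end{equation}
From now on all cylinders are centered at $z'$. Put
\[
m=\fint_{Q_{4\varrho}}\big(|Du|+|F|+g\big).
\]
By \eqref{stop}, $m\le c$. We claim that $m\ge1/c$.

Let $\bar U(t)$ be the mean of $U(\cdot,t)$ with respect to a standard bump function on $B_{4\varrho}$, and let $\xi$ be the mean of $\bar U$ over $I_{4\varrho}$. Lemma \ref{chain}, applied to the components of $U$, gives $|\bar U(t)-\xi|\le c\varrho m$. Since $|DU|\le c|Du|$ and $Y\le4/\varrho$, Poincar\'e's inequality, \eqref{comp2} and \eqref{SP} yield $\fint_{Q_{4\varrho}}Y\le cm$ and, for a.e.\ $t\in I_{4\varrho}$,
\begin{equation}\label{slice}
\Big(\fint_{B_{4\varrho}}\big(\Psi(z,Y)+Y^2\big)^{\frac n{n-1}}\Big)^{\frac{n-1}n}\le c\Big(1+\fint_{B_{4\varrho}}e\Big).
\end{equation}
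Now \eqref{cacc} with radius $2\varrho$ shows that $\fint_{B_{2\varrho}}Y^2\le c$ for a.e.\ $t\in I_{2\varrho}$. For $k\ge1$, the set $\{Y>k\}$ thus fills at most a fraction $c/k^2$ of each slice of $Q_{2\varrho}$. On this set we use H\"older's inequality and \eqref{slice}. On its complement $\Psi(z,Y)+Y^2\le ck^{\sigma-1}Y$. From \eqref{cacc} and \eqref{stop} we get
\[
\Gamma\le ck^{-2/n}+ck^{\sigma-1}m .
\]
Choosing $k$ large proves the claim.

\emph{Step 4: covering.} The quantity $|Du|+|F|$ is at most $c/K$ where $|Du|\le1/K$, at most $ce/K$ where $|Du|>K$, and at most $c(K)e$ elsewhere. Fix $K$ large. Then $m\ge1/c$ and \eqref{stop} imply
\[
\iint_{Q_{20\varrho}}e\le\Gamma|Q_{20\varrho}|\le c\iint_{Q_{4\varrho}}\big(e1_{\{1/K<|Du|\le K\}}+g\big).
\]
Vitali's covering lemma, applied to the cylinders $Q_{4\varrho}(z')$, completes the proof.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s5}

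Put $E(\lambda,R)=\iint_{Q_R\cap\{|Du|>\lambda\}}e$. Let $\lambda$ be large and $r\le R\le3r/2-5\rho$. Choose the centers $x_0$ in the lattice $\frac{\rho}{\sqrt n}\Z^n$. For each of them, choose times $t_0$ with spacing $1$ in the corresponding variable $\tau$. Keep the cylinders $\mathcal Q_1$ that meet $Q_R$. They cover $Q_R$. The cylinders $\mathcal Q_4$ have overlap at most $c(n)$, and they lie in $Q_{R+5\rho}$ because $b\ge1$. Summing Lemma \ref{level}, we obtain
\[
E(K\lambda,R)\le c_2\big[E(\lambda/K,R+5\rho)-E(K\lambda,R)\big]+c_2\iint_{Q_{3r/2}\cap\{|u|>M\}}e ,
\]
where $c_2=c_2(\data,M_1)$. The last integral vanishes in case (b). In case (a) we have $M=\lambda^{\delta/(1+\delta)}$, and Lemma \ref{tail} applies. So in both cases
\[
E(K\lambda,R)\le\vartheta E(\lambda/K,R+5\rho)+c\lambda^{-\ve_3}\mathcal E,\qquad\vartheta=\frac{c_2}{1+c_2},
\]
with $\ve_3=\ve_3(\data)>0$.

Let $\lambda_j=K^{2j}\lambda_0$ and $R_j=r+5\sum_{i\ge j}\rho(\lambda_i)$, where $\lambda_0$ is so large that $R_0\le3r/2$. The numbers $E_j=E(\lambda_j/K,R_j)$ satisfy $E_0\le\mathcal E$ and $E_{j+1}\le\vartheta E_j+c\lambda_j^{-\ve_3}\mathcal E$. Consequently
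\[
E(\lambda,r)\le c\lambda^{-2\ve_4}\mathcal E\qquad\text{for all }\lambda\ge1,
\]
with $\ve_4=\ve_4(\data,M_1)>0$. Fubini's theorem gives $\iint_{Q_r}e|Du|^{\ve_4}\le c\,\mathcal E$. Since $e\le c(1+|Du|^\sigma)$, estimate \eqref{est} follows with $\ve=\ve_4/\sigma$. \qed

\section{Proof of Theorem \ref{sharp}}\label{s6}

For $\omega(\rho)=c\rho^\alpha$, conditions \eqref{B1} and \eqref{B2} hold if $(1+\delta)(q-p)\le\alpha$ and $q+\delta\le q_s$. Thus (i) follows from Theorem \ref{main}. We turn to the examples, and write $q'=q/(q-1)$.

\subsection{A comparison estimate}
Let $\mathcal O$ be a ball, with zero lateral boundary values, or the torus $\T^n=\R^n/\Z^n$. Suppose that $a$ lies between two positive constants on $\mathcal O\times(t_0,t_1)$. By the theory of monotone operators \cite{Lions}, the scalar equation \eqref{model} has a unique solution in $C([t_0,t_1];L^2)\cap L^q(t_0,t_1;W^{1,q})$ for each initial value in $L^2$. The solution map preserves order, contracts in $L^2$, and does not increase the $L^\gamma$ norms for $2\le\gamma\le\infty$.

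We shall prescribe a function together with a flux, and control the true solution by their primal and dual energies. A stationary criterion of this kind is used in \cite{BDS}.

\begin{lemma}\label{action}
Let $u$ be such a solution. Let $W$ belong to the same class, with the same boundary condition, and satisfy $W_t=\dv X$. Define the action
\[
\mathcal S=\int_{t_0}^{t_1}\!\!\int_{\mathcal O}\Big(\Psi(z,|DW|)+a^{-\frac1{q-1}}|X|^{q'}\Big)dz .
\]
If $u(t_0)=W(t_0)$, then $\sup_t\|u(t)-W(t)\|_2^2+\iint\Psi(z,|Du|)\le c(p,q)\mathcal S$.
\end{lemma}

\begin{proof}
With $F$ the flux of $u$, we have $\frac12\frac d{dt}\|u-W\|_2^2=-\int(F-X)\cdot(Du-DW)$ and $F\cdot Du=\Psi(z,|Du|)$. Apply Young's inequality to the other three products.
\end{proof}

In both examples $u$ is built on consecutive time intervals that accumulate at a finite time $t_*$. It has finite energy and is bounded in $L^s$. Its flux is integrable, so $u(t)$ converges weakly on $\Omega$ as $t\uparrow t_*$. We restart the equation at $t_*$ from a weak limit point on $\mathcal O$, with $a\equiv1$. This gives a weak solution on $\Omega$ for which $t_*$ is an interior time.

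\subsection{A travelling profile}

\begin{lemma}\label{profile}
For every integer $k\ge2$ there are a Lipschitz function $U:\R^n\to[0,1]$ and vector fields $X_1,X_2$, all supported in $B_1$, and a compact set $\Gamma\subset B_1$, such that $DU=0$ outside $\Gamma$ and
\begin{gather*}
\dv(X_1+X_2)=\partial_1U,\qquad|\{U=1\}|\ge1/c,\qquad|DU|\le c,\\
|X_1|\le ck^{1-n},\qquad\int|X_2|^{q'}\operatorname{dist}(x,\Gamma)^{-\frac\alpha{q-1}}\,dx\le ck^{\frac\alpha{q-1}} .
\end{gather*}
The constant $c$ does not depend on $k$.
\end{lemma}

\begin{proof}
Put $m=n-1$ and $K=k^m$. Embed $\T^m$ as a smooth hypersurface in $B_1$. Fix a collar of it, with coordinates $(\varsigma,y)\in[0,1]\times\T^m$, such that $\varsigma=1$ faces the enclosed region. We construct the fields in these coordinates. The Piola transform carries them to $\R^n$ and changes their size by bounded factors. The function $U$ will be a staircase with $K$ flat layers, each carrying a hierarchy of ridges.

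\emph{Step 1: the layers.} For $\iota\in\Z/k\Z$ and $j\ge0$ define on $\T$
\[
\beta_{j,\iota}(y)=\big(1-k\operatorname{dist}(2^jy-\iota/k,\Z)\big)_+ .
\]
Then $\sum_\iota\beta_{j,\iota}=1$, and $\beta_{j,\iota}$ has mean $1/k$ on each interval of length $2^{-j}$. Let
\[
\Sigma=\{\iota\in(\Z/k\Z)^m:\iota_1+\dots+\iota_m=0\},
\]
and let the list $\iota^1,\dots,\iota^K$ consist of $k$ consecutive runs through $\Sigma$. For $j\ge1$, $1\le i\le m$ and $1\le l\le K$ put
\[
b^l_{j,i}(y)=\prod_{i'<i}\beta_{j-1,\iota^l_{i'}}(y_{i'})\prod_{i'>i}\beta_{j,\iota^l_{i'}}(y_{i'}).
\]
Deleting the $i$th coordinate maps $\Sigma$ bijectively onto $(\Z/k\Z)^{m-1}$. Hence the sum of $b^l_{j,i}$ over one run is identically $1$, and at most $2^{m-1}$ of its terms are nonzero at any point. It follows that each partial sum $\sum_{l'\le l}b^{l'}_{j,i}$ is at most $k$ and is $c2^jk$-Lipschitz.

Fix $\theta\in(1,q/2)$, and put
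\[
h_l=\frac{c_0}K+\frac{c_0}k\sum_{j,i}2^{-\theta j}b^l_{j,i},\qquad Z_l=\sum_{l'\le l}\Big(\frac{c_0}K+h_{l'}\Big),\qquad Z_0=0 .
\]
The functions $Z_l$ are Lipschitz, uniformly in $l$ and $k$. For a small $c_0=c_0(n,\theta)$ we have $Z_K<1$. The $l$th \emph{gap} is $\{Z_{l-1}\le\varsigma\le Z_{l-1}+c_0/K\}$, and the adjacent $l$th \emph{layer} is $\{Z_l-h_l<\varsigma<Z_l\}$. Let $\Gamma$ be the union of the gaps. Set
\[
U_l=\min\big\{(\varsigma-Z_{l-1})_+/c_0,\ 1/K\big\},\qquad U=\sum_{l=1}^KU_l,
\]
extended by constants on both sides of the collar. Then $|DU|\le c$, and $U=1$ on the enclosed region.

\emph{Step 2: moving the source into a layer.} Fix $l$, and omit this index from $h$, $Z$, $b$ and $\iota$. Let $f$ be the Euclidean derivative $\partial_1U_l$, written in collar coordinates and multiplied by the Jacobian. It is bounded, is supported in the $l$th gap, and has integral zero. So $g(y)=\int f\,d\varsigma$ has mean zero and $|g|\le c/K$.

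Let $\pi=3/h$ on the middle third of the layer and $\pi=0$ elsewhere. The function $f-g\pi$ is the $\varsigma$-derivative of a function that is bounded by $c/K$ and supported in the $l$th gap and layer. These supports do not overlap for different $l$. The corresponding fields in the $\varsigma$-direction add up to $X_1$.

Suppose that $\dv_yY=g$ on $\T^m$, and put $\vartheta=(Z-\varsigma)/h$. Then
\begin{equation}\label{lift}
\dv_{(\varsigma,y)}\Big[\pi\,\big(Y\cdot(DZ-\vartheta Dh),\ Y\big)\Big]=g\pi .
\end{equation}
Indeed, the pairing of this field with $D\varphi$ equals
\[
3\int_{1/3}^{2/3}\!\int_{\T^m}Y\cdot D_y[\varphi(Z-\vartheta h,y)]\,dy\,d\vartheta=-\int g\pi\varphi .
\]
The fields in \eqref{lift} add up to $X_2$. On the middle third of the layer we have $|X_2|\le c|Y|/h$ and $\operatorname{dist}(\cdot,\Gamma)\ge h/c$. Since there are $k^m$ layers, it remains to find $Y$ with
\begin{equation}\label{goal}
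\big\|Yh^{-\frac{1+\alpha}q}\big\|_{L^{q'}(\T^m)}^{q'}\le ck^{\frac\alpha{q-1}-m}.
\end{equation}

\emph{Step 3: transport along the ridges.} Let $\Pi^i_j$ be the operator that averages in $y_i$ over the dyadic intervals of length $2^{-j}$ and then multiplies by $k\beta_{j,\iota_i}(y_i)$. It preserves the integrals over these intervals and contracts in $L^1$. Put $P_j=\Pi^1_j\cdots\Pi^m_j$. Then $P_0g=0$, $P_jg\to g$ in distributions, and
\[
P_jg-P_{j-1}g=\sum_{i=1}^m\Pi^1_{j-1}\cdots\Pi^{i-1}_{j-1}\big(\Pi^i_j-\Pi^i_{j-1}\big)\Pi^{i+1}_j\cdots\Pi^m_jg .
\]
The $i$th term has integral zero in $y_i$ over each dyadic interval of length $2^{1-j}$. It therefore equals $\partial_iY_{j,i}$, where
\[
|Y_{j,i}|\le c2^{-j}k^{m-1}\|g\|_\infty b_{j,i}\le c2^{-j}k^{-1}b_{j,i}.
\]
The field $Y$ with components $\sum_jY_{j,i}$ has divergence $g$. Since $h\ge c_0k^{-1}2^{-\theta j}b_{j,i}$,
\[
|Y_{j,i}|h^{-\frac{1+\alpha}q}\le c\,2^{-j(1-\theta\frac{1+\alpha}q)}k^{\frac{1+\alpha}q-1}1_{\{b_{j,i}>0\}} .
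\]
We have $|\{b_{j,i}>0\}|\le ck^{1-m}$ and $\theta(1+\alpha)<q$. Minkowski's inequality gives \eqref{goal}.
\end{proof}

\subsection{Proof of (ii)}
If $s=2$ and $q>q_s$, we increase $s$ slightly. So we may assume that $s>2$ and $q\ge q_s$. In particular $q>p_s\ge s$. Take $\mathcal O=B_3$ and $\Omega=B_1$.

\emph{Step 1: one wave.} Let $\kappa>0$ be a small constant and let $M$ be large. Put
\begin{gather*}
R=M^{-s/n},\qquad E=M^2R^n=M^{2-s},\qquad k=\big\lceil(\kappa R)^{-1/(n-1)}\big\rceil,\\
\mathsf v=\kappa^{-1}M^{p_s-2},\qquad a_0=\kappa\mathsf vR^qM^{2-q}\le1 .
\end{gather*}
For $0\le t\le2/\mathsf v$, let $y=(x-(2-\mathsf vt)\mathbf e_1)/R$ and
\[
W=MU(y),\qquad X=M\mathsf v(X_1+X_2)(y),\qquad a=a_0+A\min\{1,R\operatorname{dist}(y,\Gamma)\}^\alpha .
\]
Then $W_t=\dv X$ and $[a(\cdot,t)]_{C^{0,\alpha}}\le A$. The wave starts outside $\Omega$ and ends at the origin. By Lemma \ref{profile}, its action is at most
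\[
\frac{cE}{\mathsf vM^2}\Big[\Big(\frac MR\Big)^p+a_0\Big(\frac MR\Big)^q+a_0^{-\frac1{q-1}}(M\mathsf v\kappa R)^{q'}+(M\mathsf v)^{q'}\Big(\frac{k^\alpha}{AR^\alpha}\Big)^{\frac1{q-1}}\Big].
\]
Each of the first three terms in the bracket is at most $\kappa\mathsf vM^2$. Since $k/R\le c_\kappa M^{s/(n-1)}$, the fourth equals
\[
\mathsf vM^2\Big(\frac{\mathsf vM^{2-q}(k/R)^\alpha}A\Big)^{\frac1{q-1}}\le\mathsf vM^2\Big(\frac{c_\kappa M^{q_s-q}}A\Big)^{\frac1{q-1}} .
\]
This is also at most $\kappa\mathsf vM^2$ if $A=A(\kappa)$ is large.

After time $2/\mathsf v$ we take $a\equiv1$ and $X=0$, and let $W$ rest for a time $\kappa R^qM^{2-q}$. The total action is at most $c\kappa E$. The total duration is at most $3\kappa E\le E/2$. By Lemma \ref{action} we can fix $\kappa$, independently of $M$, so that the solution with initial value $W(0)$ satisfies
\begin{equation}\label{arrive}
|B_R\cap\{u(\cdot,t)\ge M/2\}|\ge R^n/c\qquad\text{during the resting time.}
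\end{equation}

\emph{Step 2: a sequence of waves.} For $i\ge i_0$, with $i_0$ large, define
\[
E_i=M_i^{2-s}=\frac1{i\log^2i},\qquad t_{i_0}=0,\qquad t_{i+1}=t_i+E_i .
\]
Then $t_i\to t_*<\infty$. On $(t_i,t_{i+1})$ use the coefficient of Step 1 with $M=M_i$, continued by $a\equiv1$. Thus $a\equiv1$ on at least half of each interval. Let $W_i$ be the initial value of the $i$th wave. Starting from $u(0-)=0$, solve \eqref{model} on the successive intervals with
\[
u(t_i+)=\max\{u(t_i-),W_i\}.
\]
These jumps take place outside $\Omega$, so $u$ solves the equation in $\Omega\times(0,t_*)$. The $i$th jump raises $\|u\|_2^2$ by at most $cE_i$, so the energy is finite. On the $i$th interval we have $0\le u\le M_i$, and \eqref{arrive} holds by comparison.

\emph{Step 3: the bound in $L^s$.} It suffices to bound $\|u(t_i+)\|_s$. Fix $s_1\in(s,q)$, let $1\le\ell\le M_i$, and put $\tau=\ell^{2-s_1}$. Let $j<i$ be the largest index with $t_i-t_j\ge\tau$. Let $\tilde u$ be the solution that starts from $u(t_j+)$ and has no later jumps. If there is no such $j$, put $\tilde u=0$. Then $0\le\tilde u\le u$, and the $l$th jump raises $\|u-\tilde u\|_2^2$ by at most $cE_l$. Hence
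\[
\|u(t_i+)-\tilde u(t_i)\|_2^2\le c(\tau+E_i).
\]
For $\gamma\ge2$, testing with $\tilde u^{\gamma-1}$ and using Poincar\'e's inequality gives
\[
\frac d{dt}\int\tilde u^\gamma\le-\frac1{c_\gamma}\Big(\int\tilde u^\gamma\Big)^{1+\frac{q-2}\gamma}\qquad\text{while }a\equiv1 .
\]
Therefore $\|\tilde u(t_i)\|_\gamma\le c_\gamma\tau^{-1/(q-2)}=c_\gamma\ell^{(s_1-2)/(q-2)}$. Since $s_1<q$, a large $\gamma$ gives $|\{\tilde u(t_i)>\ell\}|\le c\ell^{-s_1}$. Altogether,
\[
|\{u(t_i+)>2\ell\}|\le c\big(\ell^{-s_1}+\ell^{-2}M_i^{2-s}\big).
\]
Multiply by $\ell^{s-1}$ and integrate over $(1,M_i)$. As $2<s<s_1$, we get $\|u(t_i+)\|_s\le c$.

\emph{Step 4: failure of higher integrability.} By Step 3, $|\{u(\cdot,t)>M_i/4\}|\le cR_i^n$. So $u\le M_i/4$ on half of the ball $B_{CR_i}$, for a large constant $C$. By \eqref{arrive} and Poincar\'e's inequality, $\fint_{B_{CR_i}}|Du|\ge M_i/(cR_i)$ during the $i$th resting time. There $a\equiv1$, so the integral of $\Psi(z,|Du|)^{1+\ve}$ over this ball and this time is at least
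\[
c^{-1}R_i^qM_i^{2-q}\,R_i^n\,(M_i/R_i)^{q(1+\ve)}\ge c^{-1}E_iM_i^{q\ve}.
\]
Since $M_i\ge i^{1/(s-2)}$, the sum over $i$ diverges for every $\ve>0$. These sets converge to the interior point $(0,t_*)$. This proves (ii).

\subsection{Proof of (iii)}
We use successive shears to move a bounded function to ever higher frequencies, in the spirit of the mixing examples in \cite{DEIJ}. Here there is no drift, and the motion is produced by the coefficient alone. We take $\mathcal O=\T^n$, and all functions depend on two space variables only.

\emph{Step 1: one shear.} Let $j$ be large, $\theta=\theta_j=j^{-2q}$ and $K=\lceil\theta^{-2}\rceil$. Divide $\T$ into $K$ equal intervals. Let $\phi_j$ be the continuous function that agrees with $\sin(2\pi\,\cdot)$ at their endpoints, is affine on the first half of each interval, and is constant on the second half. It has mean zero, and $|\phi_j'|\le c$.

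Choose $\psi$, with $|\psi|\le c$, supported in the middle thirds of the flat pieces and with the same integral as $\phi_j'$ over each of the $K$ intervals. Then $\phi_j'-\psi=\psi_1'$ for a periodic function $\psi_1$ with $|\psi_1|\le c\theta^2$. Let $\psi_2$ be a $cK$-Lipschitz cut-off function that equals $1$ on $\operatorname{supp}\psi$ and $0$ where $\phi_j'\ne0$.

Let $w$ be the continuous $1$-periodic function with $w(y)=y$ for $|y|\le\frac12-\theta$ that is affine on $[\frac12-\theta,\frac12+\theta]$. It is odd, so it has a periodic primitive $\hat w$ with $|\hat w|\le1$.

For $y\in\T^2$ and $0\le\tau\le1$, put $\varsigma=y_1+\tau w(y_2)$ and
\begin{gather*}
W=\phi_j(\varsigma),\qquad\tilde a=\theta^{q+1}+\theta^{-2q}\psi_2(\varsigma),\\
X=\hat w(y_2)\psi(\varsigma)\big(-\tau w'(y_2),1\big)+w(y_2)\psi_1(\varsigma)(1,0).
\end{gather*}
Then $\dv X=w\psi+w\psi_1'=W_\tau$. The first part of $X$ is bounded by $c/\theta$ and is supported where $\psi_2=1$. The second part is bounded by $c\theta^2$. Also $|DW|\le c/\theta$, and $DW=0$ where $\psi_2\ne0$. It follows that
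\begin{equation}\label{cost}
\iint\Big(\tilde a|DW|^q+\tilde a^{-\frac1{q-1}}|X|^{q'}\Big)dy\,d\tau\le c\theta^{1/q}.
\end{equation}

For $1\le\tau\le2$, let $W$ pass linearly from $\phi_j(y_1+w(y_2))$ to $\phi_{j+1}(y_1+y_2)$. Then $f=W_\tau$ has mean zero, and $\int|f|\,dy_2\le c\theta$ for each $y_1$. With $\bar f(y_1)=\int f\,dy_2$, the periodic field
\[
X=\Big(\int_0^{y_1}\bar f,\ \int_0^{y_2}(f-\bar f)\Big)
\]
satisfies $\dv X=f$ and $|X|\le c\theta$. Since $\int|DW|^q\,dy\le c\theta^{1-q}$, estimate \eqref{cost} also holds on this interval with the constant coefficient $\tilde a=\theta^{q-1+1/q}$. On both intervals $\|\tilde a(\cdot,\tau)\|_{C^{0,1}}\le c\theta^{-2q-3}$.

\emph{Step 2: iteration.} Define $\xi_j\in\Z^2$ by $\xi_0=(1,0)$ and $\xi_{j+1}=\xi_j+\xi_j^\perp$, so that $\lambda_j:=|\xi_j|=2^{j/2}$. Put
\[
A_j=\lambda_j^{-\alpha}\theta_j^{2q+3},\qquad T_j=A_j^{-1}\lambda_j^{-q}.
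\]
Run Step 1 with $y=(\xi_j\cdot x,\xi_j^\perp\cdot x)$, $t=T_j\tau$ and $a=A_j\tilde a$. This takes $\phi_j(\xi_j\cdot x)$ to $\phi_{j+1}(\xi_{j+1}\cdot x)$, and $\|a(\cdot,t)\|_{C^{0,\alpha}}\le c$. The size of the flux is multiplied by $(\lambda_jT_j)^{-1}$, so the integral in \eqref{cost} is unchanged. The action is therefore at most
\[
cj^{-2}+cT_j(\lambda_j/\theta_j)^p=cj^{-2}+c\lambda_j^{p+\alpha-q}\theta_j^{-2q-3-p}.
\]
Then let $W$ rest for a time $j^{-2}\lambda_{j+1}^{-q}$, with $a\equiv1$ and $X=0$. This adds at most $cj^{-2}$ to the action.

Since $q>p+\alpha$, both the actions and the durations are summable. Join these steps for $j\ge j_0$, and let $u$ be the solution with the same initial value as $W$. Then $|u|\le1$. By Lemma \ref{action}, $u$ has finite energy, and $\sup_t\|u-W\|_2$ is as small as we wish if $j_0$ is large.

During the $j$th resting time we thus have $\int u\sin(2\pi\xi_{j+1}\cdot x)\,dx\ge1/4$. Integration by parts gives $\int|Du|\,dx\ge\lambda_{j+1}$. Consequently
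\[
\int_{t_*/2}^{t_*}\!\int_{\T^n}\Psi(z,|Du|)^{1+\ve}\,dz\ge\sum_{j\ge j_1}j^{-2}\lambda_{j+1}^{q\ve}=\infty
\]
for a suitable $j_1$ and every $\ve>0$. Regarding $u$ as a periodic function on $\Omega=(-1,2)^n$ proves (iii). \qed

\begin{remark}
Stop either construction after finitely many steps and continue with $a\equiv1$. This gives solutions in $C(0,T;L^2)\cap L^q(0,T;W^{1,q})$ whose energies and $L^\infty(L^s)$ norms are uniformly bounded, while the integrals of $\Psi(z,|Du|)^{1+\ve}$ over a fixed compact set are unbounded. So in cases (ii) and (iii), estimate \eqref{est} also fails as an a priori estimate in that smaller class.
\end{remark}

\end{document}
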